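\documentclass[11pt, letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pet}{Pet}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Structure constants of Peterson Schubert calculus: a short proof]
{A short proof of the formula for the structure constants of Peterson Schubert calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gui, Jia, Yu, Zhang and Zhu expressed every equivariant structure constant of the Peterson variety, in any Lie type, in terms of the Cartan matrix. We give a short proof of their theorem. The matrices in the formula are verified by a single multiplication by the Cartan matrix. The scalar factor comes from Cramer's rule and the Euler characteristic of a flag variety. No presentation of the cohomology ring and no Monk, Giambelli or multiplicity formula is assumed.
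\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a complex semisimple algebraic group with Borel subgroup $B$, simple roots $\Delta$ and Weyl group $W$. The Peterson variety $\Pet_G\subset G/B$ first arose in the work of Peterson and Kostant on the quantum cohomology of flag varieties \cite{Kostant96}. Although singular in general, it has a Schubert calculus of its own. A one-dimensional torus $S$ acts on it and preserves a paving by affine cells, one for each subset of $\Delta$. Goldin--Mihalcea--Singh \cite{GMS} showed that the basis $\{p_I\}_{I\subset\Delta}$ of $H_S^*(\Pet_G)$ dual to the cell closures consists of rescaled restrictions of Schubert classes. They also showed that the coefficients in
\begin{equation}\label{eq-SC}
p_I\cdot p_J=\sum_{K\subset\Delta}c_{I,J}^K\,p_K
\end{equation}
are polynomials with non-negative coefficients in the equivariant parameter $t$.

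The search for a positive formula for these coefficients began with Harada--Tymoczko \cite{HT}, who found a Monk rule in type $A$. Complete rules in type $A$ are due to Goldin--Gorbutt \cite{GG} and, in ordinary cohomology, to Abe--Horiguchi--Kuwata--Zeng \cite{AHKZ}. For general $G$, Monk and Giambelli formulas were obtained case by case by Drellich \cite{Drellich} and uniformly by Goldin--Singh \cite{GS}, and Harada--Horiguchi--Masuda \cite{HHM} presented the ring by quadratic relations. Gui--Jia--Yu--Zhang--Zhu \cite{GJYZZ} then gave a uniform positive formula for all $c_{I,J}^K$. The purpose of this paper is to give a simpler proof of that formula.

Put $c_{ij}:=\langle\alpha_i,\alpha_j^\vee\rangle$. For $K\subset\Delta$, let $C_K:=(c_{ij})_{i,j\in K}$ be the Cartan matrix of $K$, with $\det(C_\emptyset)=1$, and let $W_K$ be its Weyl group. Let $x_i\in H_S^2(\Pet_G)$ be the restriction of the Schubert divisor class $\sigma_{s_i}$ (it is written $\varpi_i$ in \cite{GJYZZ}), and put $x_I:=\prod_{i\in I}x_i$. The first statement fixes the normalization.

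\begin{theorem}[{\cite[Theorem 1.2]{GJYZZ}}]\label{thm-monomial}
For every $I\subset\Delta$, we have $p_I=\dfrac{\det(C_I)}{|W_I|}\,x_I$.
\end{theorem}

For $i\in\Delta$, let $D_i$ be the square matrix, indexed by the subsets of $\Delta$, whose entry in row $J$ and column $K$ is
\begin{equation}\label{eq-d}
d_{i,J}^K:=\begin{cases}
\dfrac{[C_K^{-1}]_{i,s}}{[C_K^{-1}]_{s,s}}, &\text{if } i\in K \text{ and } K=J\sqcup\{s\},\\[3mm]
2t\sum_{k\in K}[C_K^{-1}]_{i,k}, &\text{if } i\in K \text{ and } K=J,\\[1mm]
0, &\text{otherwise.}
\end{cases}
\end{equation}
The denominators are non-zero, because Cramer's rule gives
\begin{equation}\label{eq-Cramer}
[C_K^{-1}]_{s,s}=\det(C_J)/\det(C_K)>0\qquad\text{for } K=J\sqcup\{s\}.
\end{equation}
The main theorem of \cite{GJYZZ} reads as follows.

\begin{theorem}[{\cite[Theorem 1.3]{GJYZZ}}]\label{thm-main}
For all subsets $I=\{i_1,\dots,i_\ell\}$, $J$ and $K$ of $\Delta$,
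\[
c_{I,J}^K=[D_{i_1}\cdots D_{i_\ell}]_{J,K}\,
\frac{\det(C_I)\det(C_J)\,|W_K|}{|W_I|\,|W_J|\det(C_K)}.
\]
\end{theorem}

The constants for ordinary cohomology are obtained by replacing each $D_i$ with $M_i:=D_i|_{t=0}$.

The proof in \cite{GJYZZ} has two parts, and we replace both. The longer part shows that $D_i$ is the matrix of multiplication by $x_i$. There the relations of \cite{HHM} are substituted into themselves indefinitely. The resulting matrix series is shown to converge using the spectra of Dynkin diagrams and the Perron--Frobenius theorem, and its sum is evaluated by the Sherman--Morrison formula. We instead fix $J$ and treat all $i$ at once. The differences between the products $x_ix_J$ and their claimed expansions form a vector that is supported on $J$ and killed by $C_J$, so it is zero. This is Theorem \ref{thm-Monk}. For a reader who grants the results that \cite{GJYZZ} quotes from \cite{HHM} and \cite{GS}, its few lines replace the whole argument.

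The other part is Theorem \ref{thm-monomial}. In \cite{GJYZZ} it is read off from the Giambelli and multiplicity formulas of \cite{GS}. These depend in turn on a comparison with the cohomology of the permutohedral variety and on two results of Klyachko \cite{Klyachko}. We prove it directly. The product of the simple roots in $I$ is $\det(C_I)x_I$ on the cell closure indexed by $I$ (Lemma \ref{lem-det}), and its integral is the Euler characteristic $|W_I|$ of a flag variety (Lemma \ref{lem-Euler}). Both parts need only the fact that the quadratic relations hold, which we check at the fixed points (Lemma \ref{lem-relations}).

Only the proof is offered as new, and several earlier arguments are close to it. By \eqref{eq-Cramer}, Theorem \ref{thm-Monk} is equivalent to the Monk rule \cite[Theorem 1.5]{GS}, which is proved there by dualizing a geometric Chevalley formula with the help of the multiplicity formula. For $t=0$, products $x_ix_J$ were computed from the quadratic relations in type $A$ in \cite[Lemma 5.1]{AHKZ}, and type by type in \cite{Horiguchi}. The invertibility of $C_J$ is used in \cite{HHM} to show that the relations form a regular sequence. That Theorem \ref{thm-monomial} could be proved by integrating over cell closures is suggested in \cite[Remark 3.3]{GJYZZ}, following the type $A$ computation of \cite{AHKZ}. The description of the Peterson variety as the zero scheme of a section, which we use to evaluate the integral, is in Abe--Fujita--Zeng \cite{AFZ}.

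Section \ref{sec-preli} lists the facts that we take from the literature. Section \ref{sec-structure} contains the proofs of Theorems \ref{thm-monomial} and \ref{thm-main}. Section \ref{sec-Eulerian} recovers the formula of \cite{GJYZZ} for the mixed Eulerian numbers.

\section{Preliminaries}\label{sec-preli}

Cohomology has rational coefficients. This loses nothing, since the integral equivariant cohomology of $\Pet_G$ is torsion-free.

\subsection{Flag varieties and Schubert classes}
We take $G$ simply connected, fix a maximal torus $T\subset B$, and write $\mathfrak h\subset\mathfrak b\subset\mathfrak g$ for the Lie algebras. We identify $\Delta$ with its index set. The fundamental weights $\varpi_j$ satisfy $\alpha_i=\sum_jc_{ij}\varpi_j$. For $I\subset\Delta$, let $\Phi_I^+$ be the set of positive roots spanned by $I$, let $w_I$ be the longest element of $W_I$, and let $P_I\supset B$ be the standard parabolic subgroup. The map $-w_I$ permutes $\Phi_I^+$ and permutes the simple roots in $I$, while $w_I\varpi_i=\varpi_i$ for $i\notin I$.

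The Schubert variety $X_I:=\overline{Bw_IB/B}=P_I/B$ is smooth and projective. It is the union of $|W_I|$ Schubert cells, so its Euler characteristic is
\begin{equation}\label{eq-chi}
\int_{X_I}c_{\mathrm{top}}(TX_I)=|W_I|.
\end{equation}

Let $\sigma_w\in H_T^*(G/B)$ be the class of the opposite Schubert variety $\overline{B^-wB/B}$. For a weight $\lambda$, put $L_\lambda:=G\times^B\mathbb C_{-\lambda}$. We use two standard facts on divisor classes (see \cite{AF}): the image of $\sigma_{s_i}$ in ordinary cohomology is $c_1(L_{\varpi_i})$, and its restriction to the fixed point $wB$ is
\begin{equation}\label{eq-restriction}
\sigma_{s_i}|_w=\varpi_i-w\varpi_i.
\end{equation}

\subsection{Peterson varieties and their cells}
Choose non-zero vectors $e_i\in\mathfrak g_{\alpha_i}$, and put $e_I:=\sum_{i\in I}e_i$ and $e:=e_\Delta$. The element $e_I$ is regular nilpotent in the semisimple subalgebra with simple roots $I$; that is, its centralizer in this subalgebra has dimension $|I|$ \cite{Kostant59}. The Peterson variety is
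\[
\Pet_G:=\{gB\in G/B\mid \Ad_{g^{-1}}e\in\mathfrak m\},\qquad
\mathfrak m:=\mathfrak b\oplus\bigoplus_{i\in\Delta}\mathfrak g_{-\alpha_i}.
\]
It is stable under the one-dimensional subtorus $S\subset T$ on which all simple roots restrict to the same character $t$, and $H_S^*(pt)=\mathbb Q[t]$.

\begin{proposition}[{See \cite[Section 3.2]{GMS}}]\label{prop-paving}
The sets $\Pet_G\cap Bw_IB/B\cong\mathbb C^{|I|}$, for $I\subset\Delta$, form an $S$-stable affine paving of $\Pet_G$. The closure of the cell indexed by $I$ is the set $\Pet_I:=\Pet_G\cap X_I$, and its $S$-fixed points are the $w_KB$ with $K\subset I$.
\end{proposition}

In particular $H_S^*(\Pet_I)$ is free over $\mathbb Q[t]$. By the localization theorem, a class in $H_S^*(\Pet_I)$ that vanishes at every fixed point is zero. This includes the case $\Pet_\Delta=\Pet_G$.

\subsection{Peterson Schubert classes}
Let $\iota\colon\Pet_G\hookrightarrow G/B$ be the inclusion, so that $x_i=\iota^*\sigma_{s_i}$. For a Coxeter element $v_I$ of $W_I$, the Peterson Schubert class is $p_I:=\iota^*\sigma_{v_I}/m(v_I)$, where $m(v_I)$ is the intersection multiplicity of $\overline{B^-v_IB/B}$ and $\Pet_I$. We never need the value of $m(v_I)$. We use only the following characterization, which may equally be taken as the definition.

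\begin{theorem}[{\cite[Theorem 4.3 and Corollary 4.4]{GMS}}]\label{thm-dual}
The classes $p_I$ form a $\mathbb Q[t]$-basis of $H_S^*(\Pet_G)$, and the equivariant integrals over the cell closures are $\int_{\Pet_K}p_I=\delta_{I,K}$.
\end{theorem}

\section{The structure constants}\label{sec-structure}

Define classes in $H_S^*(\Pet_G)$ by
\[
a_i:=\sum_{j\in\Delta}c_{ij}x_j,\qquad a_I:=\prod_{i\in I}a_i.
\]
The image of $a_i$ in ordinary cohomology is $c_1(L_{\alpha_i})$. We begin with the relations of \cite[Section 3]{HHM}.

\begin{lemma}\label{lem-relations}
We have $x_i(a_i-2t)=0$ for every $i\in\Delta$. Moreover, $x_i$ restricts to zero on $\Pet_I$ when $i\notin I$.
\end{lemma}

\begin{proof}
By \eqref{eq-restriction}, the values of $x_i$ and $a_i$ at $w_KB$ are the restrictions to $S$ of $\varpi_i-w_K\varpi_i$ and $\alpha_i-w_K\alpha_i$. If $i\notin K$, the first value is $0$. If $i\in K$, then $-w_K\alpha_i$ is a simple root, so the second value is $2t$. Thus both assertions hold at all the relevant fixed points, which suffices.
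\end{proof}

The next two lemmas account for the factors $\det(C_I)$ and $|W_I|$ in Theorem \ref{thm-monomial}. Both take place in ordinary cohomology.

\begin{lemma}\label{lem-det}
In $H^*(\Pet_I)$, we have $a_I=\det(C_I)\,x_I$.
\end{lemma}

\begin{proof}
Let $K=J\sqcup\{s\}\subset I$ and put $u:=x_Ja_{I\setminus K}$. Lemma \ref{lem-relations} with $t=0$ gives $ux_j=0$ for $j\notin K$, and $ua_j=0$ for $j\in J$. By the first of these, $C_K$ sends the column vector $(ux_k)_{k\in K}$ to $(ua_k)_{k\in K}$. By the second, inverting $C_K$ gives $ux_s=[C_K^{-1}]_{s,s}\,ua_s$. In view of \eqref{eq-Cramer}, this says that
\[
\det(C_K)\,x_K\,a_{I\setminus K}=\det(C_J)\,x_J\,a_{I\setminus J}.
\]
So the left side is the same for all $K\subset I$. Compare $K=\emptyset$ with $K=I$.
\end{proof}

\begin{lemma}\label{lem-Euler}
We have $\int_{\Pet_I}a_I=|W_I|$.
\end{lemma}

\begin{proof}
Put $\mathfrak p:=\Lie(P_I)$ and $\mathfrak m_I:=\mathfrak m\cap\mathfrak p=\mathfrak b\oplus\bigoplus_{i\in I}\mathfrak g_{-\alpha_i}$. Since $TX_I=P_I\times^B(\mathfrak p/\mathfrak b)$, the $B$-modules $\mathfrak b\subset\mathfrak m_I\subset\mathfrak p$ give an exact sequence of bundles on $X_I$,
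\[
0\longrightarrow\bigoplus_{i\in I}L_{\alpha_i}\longrightarrow TX_I\longrightarrow\mathcal N\longrightarrow0,
\qquad\mathcal N:=P_I\times^B(\mathfrak p/\mathfrak m_I).
\]
The section $gB\mapsto[g,\Ad_{g^{-1}}e]$ of $\mathcal N$ vanishes exactly on $\Pet_I$, which is irreducible of codimension equal to the rank of $\mathcal N$. We check below that it vanishes transversally at one point. Then $c_{\mathrm{top}}(\mathcal N)\cap[X_I]=[\Pet_I]$ by \cite[Section 14.1]{Fulton}, and the Whitney formula and \eqref{eq-chi} give
\[
\int_{\Pet_I}a_I=\int_{X_I}c_{\mathrm{top}}(\mathcal N)\prod_{i\in I}c_1(L_{\alpha_i})
=\int_{X_I}c_{\mathrm{top}}(TX_I)=|W_I|.
\]

For transversality at $w_IB$, use the chart $y\mapsto\exp(y)w_IB$ of $X_I$, where $y$ lies in $\mathfrak n_I:=\bigoplus_{\alpha\in\Phi_I^+}\mathfrak g_\alpha$. In this chart the section is
\[
y\longmapsto\Ad_{\exp(-y)}e\in\mathfrak p/\Ad_{w_I}\mathfrak m_I.
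\]
The weights of this quotient are the non-simple roots in $\Phi_I^+$, so projection onto their root spaces identifies it with $[\mathfrak n_I,\mathfrak n_I]$. The projection kills $[e_j,y]$ for $j\notin I$. Hence the differential at $y=0$ is $\ad e_I\colon\mathfrak n_I\to[\mathfrak n_I,\mathfrak n_I]$. As $e_I$ is regular, the kernel has dimension at most $|I|=\dim\mathfrak n_I-\dim[\mathfrak n_I,\mathfrak n_I]$, so the differential is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-monomial}]
By Theorem \ref{thm-dual}, the coefficient of $p_K$ in $x_I$ is $\int_{\Pet_K}x_I\in H_S^{2|I|-2|K|}(pt)$. It vanishes if $I\not\subset K$, by Lemma \ref{lem-relations}. It vanishes if $I\subsetneq K$, because its degree is negative. If $K=I$, it has degree zero and can be computed in ordinary cohomology, where Lemmas \ref{lem-det} and \ref{lem-Euler} give $|W_I|/\det(C_I)$.
\end{proof}

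\begin{remark}
Lemma \ref{lem-det} is a hands-on instance of the determinant rule for complete intersections known as Wiebe's lemma. The identity $c_{\mathrm{top}}(\mathcal N)\cap[X_I]=[\Pet_I]$ is a special case of \cite[Corollary 3.9]{AFZ}, and a reader who accepts it may skip the transversality check.
\end{remark}

We now turn to the matrices $D_i$. From this section, the argument uses only the relations of Lemma \ref{lem-relations}.

\begin{theorem}\label{thm-Monk}
For all $i\in\Delta$ and $J\subset\Delta$, we have $x_ix_J=\sum_Kd_{i,J}^K\,x_K$ in $H_S^*(\Pet_G)$.
\end{theorem}

\begin{proof}
Fix $J$ and put $z_i:=x_ix_J-\sum_Kd_{i,J}^Kx_K$. If $i\notin J$, the only non-zero coefficient is $d_{i,J}^{J\sqcup\{i\}}=1$, so $z_i=0$. For $j\in J$, the identity $\sum_{i\in K}c_{ji}[C_K^{-1}]_{i,k}=\delta_{j,k}$ applied to \eqref{eq-d} gives
\[
\sum_{i\in\Delta}c_{ji}\,d_{i,J}^K=\begin{cases}2t,&\text{if }K=J,\\0,&\text{otherwise.}\end{cases}
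\]
Since $x_j$ divides $x_J$, Lemma \ref{lem-relations} now yields
\[
\sum_{i\in J}c_{ji}z_i=\sum_{i\in\Delta}c_{ji}z_i=(a_j-2t)\,x_J=0\qquad\text{for all }j\in J.
\]
As $C_J$ is invertible over $\mathbb Q$, we get $z_i=0$ for $i\in J$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Multiply $x_J$ by $x_{i_1},\dots,x_{i_\ell}$ in turn. Theorem \ref{thm-Monk} gives
\[
x_Ix_J=\sum_K[D_{i_1}\cdots D_{i_\ell}]_{J,K}\,x_K.
\]
Rewriting $x_I$, $x_J$ and $x_K$ by Theorem \ref{thm-monomial}, we obtain
\[
p_Ip_J=\frac{\det(C_I)\det(C_J)}{|W_I|\,|W_J|}\sum_K[D_{i_1}\cdots D_{i_\ell}]_{J,K}\,\frac{|W_K|}{\det(C_K)}\,p_K.\qedhere
\]
\end{proof}

\begin{eg}
In type $B_3$ with $\alpha_3$ short, take $J=\{1,2\}$. The two equations $(a_j-2t)x_J=0$ are
\[
2x_1x_J-x_2x_J=2t\,x_J,\qquad -x_1x_J+2x_2x_J=2t\,x_J+2x_\Delta.
\]
Solving them gives $x_2x_J=2t\,x_J+\frac43x_\Delta$, which is row $J$ of $D_2$. Since $p_{\{2\}}=x_2$, $p_J=x_J/2$ and $p_\Delta=x_\Delta/24$, we find $p_{\{2\}}\,p_J=2t\,p_J+16\,p_\Delta$.
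\end{eg}

As in \cite{GJYZZ}, the positivity theorem of \cite{GMS} is a consequence.

\begin{corollary}
Each $c_{I,J}^K$ lies in $\mathbb Q_{\ge0}[t]$.
\end{corollary}

\begin{proof}
Each $C_K^{-1}$ has non-negative entries \cite[Exercise 13.8]{Humphreys}, so each $D_i$ has entries in $\mathbb Q_{\ge0}[t]$. Apply Theorem \ref{thm-main}.
\end{proof}

\section{An application to mixed Eulerian numbers}\label{sec-Eulerian}

Suppose that the root system $\Phi$ of $G$ is irreducible of rank $n$. Normalize volume so that the simple roots span a parallelepiped of volume $1$. For $u_1,\dots,u_n\ge0$, the convex hull of the $W$-orbit of $u_1\varpi_1+\dots+u_n\varpi_n$ has volume
\[
\sum_{r_1+\dots+r_n=n}A^\Phi_{r_1,\dots,r_n}\frac{u_1^{r_1}}{r_1!}\cdots\frac{u_n^{r_n}}{r_n!},
\]
and the coefficients are Postnikov's mixed $\Phi$-Eulerian numbers \cite{Postnikov}. Horiguchi \cite[Theorem 1.1(1)]{Horiguchi} proved that
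\begin{equation}\label{eq-Horiguchi}
A^\Phi_{r_1,\dots,r_n}=\int_{\Pet_G}x_1^{r_1}\cdots x_n^{r_n}.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.5]{GJYZZ}}]
If the non-negative integers $r_1,\dots,r_n$ have sum $n$, then
\[
A^\Phi_{r_1,\dots,r_n}=\frac{|W|}{\det(C_\Delta)}\,[M_1^{r_1}\cdots M_n^{r_n}]_{\emptyset,\Delta}.
\]
\end{theorem}

\begin{proof}
Start from $x_\emptyset=1$ and apply Theorem \ref{thm-Monk} with $t=0$ a total of $n$ times. Each step enlarges the index set by one element, so $x_1^{r_1}\cdots x_n^{r_n}=[M_1^{r_1}\cdots M_n^{r_n}]_{\emptyset,\Delta}\,x_\Delta$ in $H^*(\Pet_G)$. By Lemmas \ref{lem-det} and \ref{lem-Euler}, the integral of $x_\Delta$ is $|W|/\det(C_\Delta)$. Now use \eqref{eq-Horiguchi}.
\end{proof}

\end{document}
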